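# Nonperturbative bounds on the dynamical longitudinal susceptibility of a condensed Bose gas and the Nepomnyashchii–Nepomnyashchii identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove infrared bounds on the exact frequency-dependent Green's function of a three-dimensional Bose gas with a smooth, finite-range repulsion of arbitrary strength. At $T>0$, condensation and a bounded static density response imply $\chi_\parallel(\mathbf p,i\omega)\gtrsim T/(|\mathbf p|+\omega)$ for the longitudinal susceptibility. At $T=0$ we obtain $\chi_\parallel(\mathbf p,i\omega)\gtrsim\ln[1/(|\mathbf p|+\omega)]$, provided in addition that the superfluid fraction is close to unity. Both bounds hold for every ratio $\omega/|\mathbf p|$ and have the rates predicted by Popov's hydrodynamic theory. They give the Nepomnyashchii–Nepomnyashchii identity and the Hugenholtz–Pines relation, with explicit rates, in the joint limit of small momentum and small complex frequency. The assumptions concern only static quantities, and no diagrammatic expansion is used.

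## I. Introduction

Phase fluctuations of a Bose–Einstein condensate are expected to make the longitudinal susceptibility $\chi_\parallel$ diverge at low energy and momentum. The off-diagonal self-energy $\Sigma_{12}$ then vanishes in that limit, which is the Nepomnyashchii–Nepomnyashchii (NN) identity [1]. Together with the Hugenholtz–Pines relation [2], it says that the matrix self-energy tends to the chemical potential. Bogoliubov theory has neither the divergence nor the NN identity.

These properties have been derived from diagrams [1,3], from hydrodynamic descriptions of the phase [4–6], and by the renormalization group [7], including order-by-order constructions [8]. Watabe and Ohashi [9] obtained an approximate finite-temperature Green's function with both properties by treating the singular bubble separately from the regular self-energy. Later work developed the diagrammatic identities at $T>0$ [10] and the one-loop dynamics of the analogous magnets [11]. All these treatments rely on an expansion or on an assumed low-energy theory. The published nonperturbative proofs of a longitudinal divergence that we know of concern the static response of classical ferromagnets [12].

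A static divergence does not settle the dynamical question. In the condensed ideal gas, with $\varepsilon_{\mathbf p}=\mathbf p^2/2$,

$$\chi_\parallel(\mathbf p,i\omega)=\frac{\varepsilon_{\mathbf p}}{2(\varepsilon_{\mathbf p}^2+\omega^2)}.\tag{1}$$

This diverges as $\mathbf p\to0$ at $\omega=0$, but vanishes if $\mathbf p\to0$ is taken first.

In this paper we show that in a compressible condensate the divergence occurs in every order of the limits. The result concerns the exact Green's function at any coupling strength.

Our strategy extends the sum-rule method of Bogoliubov, Wagner, Pitaevskii and Stringari [13,14]. That method bounds the transverse response by using the density as a trial operator. For the longitudinal response we use the current generated by a nonlinear function of the density, an operator of the Feynman–Cohen backflow type [15]. Its energy-weighted sum rule is controlled by a many-body extension of Puff's sum rule [16]. Its static response is controlled by the diamagnetic inequality [17], which is what allows a nonzero frequency. Its commutator with the longitudinal field reduces to known two-point functions.

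Section II states the result and collects the sum rules. Section III gives the proof, and Sec. IV compares the result with the hydrodynamic theory. We set $\hbar=k_{\rm B}=m=1$.

## II. Framework

### A. Model and result

Let $\psi(x)$ be the Bose field on a three-dimensional torus of integer side and volume $V$. We write $\psi[f]=\int f\psi$, $\psi^\dagger[f]=\int f\psi^\dagger$, and

$$\rho[f]=\sum_if(x_i),\qquad a_\parallel[f]=\frac{\psi[f]+\psi^\dagger[f]}2,\qquad a_\perp[f]=\frac{\psi[f]-\psi^\dagger[f]}{2i}.$$

Fourier components such as $\rho_{\mathbf q}$ and $a_{\nu\mathbf q}$ ($\nu=\parallel,\perp$) correspond to $f=V^{-1/2}e^{-i\mathbf q\cdot x}$. The Hamiltonian is

$$H=H_0-2hS,\qquad H_0=-\tfrac12\sum_i\Delta_i+U-\mu N,\qquad S=a_\parallel[1],\tag{2}$$

where $U=\sum_{i<j}v(x_i-x_j)$. The potential is smooth, radial and compactly supported, with $v\ge0$ and $v(0)>0$. The field $h>0$ selects a real order parameter.

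Averages refer to the Gibbs state or, at $T=0$, to the ground state $\Psi$, which is unique by the Perron–Frobenius theorem. We put $n=\langle N\rangle/V$, $\sqrt{n_0}=\langle\psi\rangle$, $\tilde\rho[f]=\rho[f]-n\int f$, $\|A\|^2=\langle A^\dagger A\rangle$ and $\dot A=i[H,A]$.

In terms of the eigenvalues $E_k$ and their probabilities $P_k$, define

$$d\sigma_{AB}(E)=\sum_{k,l}(P_k-P_l)A_{lk}^*B_{lk}\,\delta(E-E_l+E_k)\,dE,$$

$$\chi_A(i\omega)=\int\frac{E\,d\sigma_{AA}}{E^2+\omega^2},\qquad \mathcal E(A)=\int E\,d\sigma_{AA}=\langle[A^\dagger,[H,A]]\rangle.\tag{3}$$

The choice $A=a_{\nu\mathbf p}$ gives $\chi_\nu(\mathbf p,i\omega)$, the retarded susceptibility at the point $i\omega$. Here $\omega\ge0$ is continuous, also at $T>0$. We denote the isothermal static susceptibility of $A$ by $\kappa(A)$. It satisfies $\kappa(A)\ge\chi_A(0)$, with equality at $T=0$.

Fix $T\in[0,T_0]$, where $T_0$ is arbitrary. We consider any sequence of states with $V\to\infty$, $h\to0$ and bounded $\mu$. This includes the usual quasi-average. Along the sequence we assume:

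- **(A) Condensation:** $n_0\ge n_*>0$.
- **(B) Finite compressibility:** $\kappa(\rho_{\mathbf q})\le\kappa_*$ for all $\mathbf q$.
- **(C) Superfluidity, needed only at $T=0$:** $\chi_\perp(\mathbf q,0)\le(1+\delta_0)\,n_0/(nq^2)$ for $0<q\le q_0$.

Here $q=|\mathbf q|$ and $q_0\le1$. The number $\delta_0>0$ is fixed in the proof and depends only on $v$, $\sup|\mu|$, $n_*$ and $\kappa_*$. In terms of Josephson's relation $\chi_\perp\simeq n_0/(n_sq^2)$ [18], assumption (C) asks that $n_s/n$ be close to the value 1 expected in a fluid ground state.

These assumptions specify the phase under study, and we do not derive them from Eq. (2). A proof of condensation for dilute gases has recently been reported [19].

**Theorem.** There are constants $c,C>0$, depending only on $v$, $T_0$, $\sup|\mu|$, $n_*$, $\kappa_*$ and $q_0$, with the following property. Fix $\lambda>0$, with $\lambda\le cT$ if $T>0$ and $\lambda\le c$ if $T=0$, and let

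$$D(\lambda)=\begin{cases}T/\lambda&(T>0),\\ \ln(1/\lambda)&(T=0).\end{cases}$$

Then every sufficiently late state of the sequence satisfies

$$\chi_\parallel(\mathbf p,i\omega)\ge c\,D(\lambda)\qquad\text{whenever }|\mathbf p|+\omega\le\lambda.\tag{4}$$

Moreover, the exact $2\times2$ self-energy $\Sigma=G_0^{-1}-G^{-1}$ satisfies, in matrix norm,

$$|\Sigma(\mathbf p,z)-\mu|\le\frac{|z|}{\operatorname{Im}z}\,\frac{C}{D(\lambda)}\qquad\text{whenever }\operatorname{Im}z>0,\ |\mathbf p|+|z|\le\lambda.\tag{5}$$

Below, $\lesssim$ and $O(\cdot)$ hide constants of the same kind as $c$ and $C$. All estimates are for sufficiently late states at fixed $T$ and $\lambda$. Terms that vanish with $h$ can therefore be absorbed, and Appendix C checks this where it is not evident.

### B. Spectral inequalities

The matrix measure $E\,d\sigma_{AB}$ is positive, and $\int d\sigma_{AB}=\langle[A^\dagger,B]\rangle$. The Schwarz inequality therefore gives Bogoliubov's inequality at nonzero frequency,

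$$\chi_A(i\omega)\ge\frac{|\langle[A^\dagger,B]\rangle|^2}{\mathcal E(B)+\omega^2\kappa(B)}.\tag{6}$$

Apart from the terms with $E_k=E_l$, we have $\langle\{A^\dagger,B\}\rangle=\int\coth(E/2T)\,d\sigma_{AB}$. Since $0\le E\coth(E/2T)-2T\le|E|$, it follows that

$$\big|\langle\{A,\dot B\}\rangle-2iT\langle[A,B]\rangle\big|\le\sqrt{\mathcal E(A)\mathcal E(B)},\tag{7}$$

$$\tfrac12\langle\{A^\dagger,A\}\rangle-|\langle A\rangle|^2\le T\kappa(A)+\tfrac12\sqrt{\kappa(A)\mathcal E(A)}.\tag{8}$$

Equation (8) is a bound of Harris's type [20]. At $T=0$ the same argument gives

$$|\langle\{A,B\}\rangle|\le\sqrt{\mathcal E(A)\kappa(B)}\qquad\text{if }\langle B\rangle=0.\tag{9}$$

From now on $g(x)=\cos(\mathbf p\cdot x)$. By translation and inversion symmetry, the spectral measures of the operators $a_\nu[g]$ are those of $a_{\nu\mathbf p}$ multiplied by $\int g^2\in[V/2,V]$.

### C. Backflow operators

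For a smooth function $F$ of the particle configuration, define

$$J_F=i[H_0,F]=-i\left(\nabla F\cdot\nabla+\tfrac12\Delta F\right).\tag{10}$$

The derivatives run over all $3N$ coordinates, which we label by $s$. We abbreviate $J[f]=J_{\rho[f]}$. For real symmetric $F$, Appendix A proves

$$\kappa(J_F)\le\langle|\nabla F|^2\rangle,\tag{11}$$

$$\mathcal E(J_F)\le\langle\nabla F\cdot(\nabla^2U)\nabla F\rangle+3\sum_s\|J_{\partial_sF}\|^2+2h|R_F|.\tag{12}$$

Here $\nabla^2U$ is the Hessian, and

$$R_F=\big\langle[J_F,[S,J_F]]+\tfrac i2[S,J_{|\nabla F|^2}]\big\rangle.$$

Next let $W$ be a constant multiple of $e^{\rho[w]}$, where $w$ is a smooth complex function with $|w|\le1$, and put $\tau=\tanh(w/2)$. Appendix A also gives the exact commutators

$$[a_\perp[u],W]=-i\{a_\parallel[u\tau],W\},\tag{13}$$

$$[a_\parallel[g],J_W]=i\{a_\perp[g\tau],J_W\}+\tfrac12\left(W\psi[r]+\psi^\dagger[r]W\right),\tag{14}$$

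where $r=i(\nabla e^w\cdot\nabla+\frac12\Delta e^w)\,[g(1-\tau)]$.

### D. One-body estimates

Let $N_Q$ and $K_Q=\frac12\int_Q\nabla\psi^\dagger\cdot\nabla\psi$ be the particle number and kinetic energy in a unit cube $Q$. The potential is superstable [21], meaning that $U\ge\sum_Q(cN_Q^2-CN_Q)$. The energy per volume is bounded for $T\le T_0$, so translation invariance gives $\langle K_Q+N_Q^2\rangle\lesssim1$. Consequently

$$\mathcal E(\rho_{\mathbf q})=nq^2+2h\sqrt{n_0}\equiv e_q,\qquad \mathcal E(a_{\nu\mathbf q})\lesssim1+q^2,\qquad \mathcal E(J_{\mathbf q})\lesssim q^4(1+q^2).\tag{15}$$

The first relation is the $f$-sum rule. The second follows from Wagner's sum rule [13,14], whose interaction part consists of integrals of $v$ against $n$, $\langle\psi^\dagger\psi\rangle$ and $\langle\psi\psi\rangle$. The third is Eq. (12) for $F=\rho[\cos\mathbf q\cdot x]$, for which $|R_F|\lesssim q^4V$ by direct commutation.

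Equations (8), (11) and assumption (B) now give

$$\|\tilde\rho_{\mathbf q}\|^2\lesssim T+q+\sqrt h,\qquad \|J_{\mathbf q}\|^2\lesssim q^2(T+q+q^2).\tag{16}$$

We say that $f$ has *size* $(\alpha,L)$, with $L\ge1$, if it is supported in a ball of radius $2L$ and $|\partial^\gamma f|\lesssim\alpha L^{-|\gamma|}$ for each $\gamma$. Its Fourier transform then obeys $|\hat f(\mathbf q)|\lesssim\alpha L^3(1+Lq)^{-10}$. Summing Eqs. (15) and (16) over $\mathbf q$ yields

$$\begin{gathered}\mathcal E(\rho[f])\lesssim\alpha^2L,\qquad \mathcal E(a_\nu[f])\lesssim\alpha^2L^3,\\ \|\tilde\rho[f]\|^2\lesssim\alpha^2L^3(T+L^{-1}),\qquad \|J[f]\|^2\lesssim\alpha^2L(T+L^{-1}).\end{gathered}\tag{17}$$

Since the density is bounded, we also have

$$\|\psi[f]\|+\|\psi^\dagger[f]\|\lesssim\alpha L^3.\tag{18}$$

Finally, we fix a real profile $f_0$ that is the sixth power of a nonzero smooth function supported in the unit ball. Thus $f_0\ge0$ and $|\nabla f_0|^2\lesssim f_0$.

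## III. Longitudinal susceptibility and Nepomnyashchii–Nepomnyashchii identity

We apply Eq. (6) with $A=a_\parallel[g]$ and $B=J_F$. At $T>0$, a trial function $F$ with one length scale suffices. At $T=0$, the logarithm comes from adding all scales up to $1/\lambda$.

### A. Longitudinal susceptibility at nonzero temperature

Let $\epsilon$ and $\eta$ be small constants, to be chosen below, and set

$$L=\eta/\lambda,\qquad \alpha=\epsilon(TL^3)^{-1/2},\qquad b=\epsilon L^{-3}.$$

Since $TL\ge\eta/c$ and $T\le T_0$, both $TL$ and $L$ are as large as we wish when $c$ is small. Note that $\alpha\le\epsilon/L$ and $b/\alpha\lesssim L^{-3/2}$.

For each point $y$, let $f_y(x)=f_0((x-y)/L)$ and $Y=\rho[f_y]\ge0$. Our trial function is

$$F=\int dy\,g(y)F_y,\qquad F_y=\operatorname{Re}W_y,\qquad W_y=e^{i\alpha(Y-\langle Y\rangle)-bY}.\tag{19}$$

The factor $e^{-bY}$ suppresses configurations of high density, so that no higher density moments are needed.

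*The numerator.* The function $w=(i\alpha-b)f_y$ has size $(\alpha,L)$. Since $|\mathbf p|L\le\eta$, the function $r$ in Eq. (14) has size $(\alpha L^{-2},L)$. As $|W_y|\le1$, Eq. (18) bounds the average of the last term of Eq. (14) by $O(\alpha L)$.

In the first term of Eq. (14) we replace $J_{W_y}$ by $\dot W_y$, with an error that vanishes with $h$. We have $\mathcal E(a_\perp[g\tau])\lesssim\alpha^2L^3$. Up to a term that vanishes with $h$, we also have $\mathcal E(W_y)=\langle|\nabla W_y|^2\rangle\lesssim\alpha^2L$. Equations (7) and (13) then give

$$\langle[a_\parallel[g],J_{W_y}]\rangle=2iT\langle\{a_\parallel[g\tau^2],W_y\}\rangle+O(\alpha L+\alpha^2L^2).\tag{20}$$

Finite compressibility keeps $W_y$ close to 1. Indeed, Eq. (17) gives

$$\|W_y-1\|\le\alpha\|\tilde\rho[f_y]\|+b\|Y\|\lesssim\epsilon.$$

By Eq. (18), replacing $W_y$ by 1 in Eq. (20) causes an error $O(\epsilon T\alpha^2L^3)=O(\epsilon^3)$.

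On the support of $f_y$ we have $\tau^2=-\frac14\alpha^2[f_y^2+O(1/L)]$ and $g=g(y)+O(\eta)$. The same calculation applies to the complex conjugate of $W_y$. Hence

$$\langle[a_\parallel[g],J_{F_y}]\rangle=-i\epsilon^2\Big[\sqrt{n_0}\,g(y)\!\int\! f_0^2+O(\epsilon+\eta+L^{-1})\Big]+O\big(\epsilon(TL)^{-1/2}\big).\tag{21}$$

We multiply by $g(y)$ and integrate over $y$. Fixing $\epsilon$ and $\eta$ small, and then $c$ small, we obtain

$$|\langle[a_\parallel[g],J_F]\rangle|\gtrsim V.\tag{22}$$

*The denominator.* Write $F_y=\varphi(Y)$. Then

$$|\varphi^{(k)}(Y)|\lesssim\alpha^ke^{-bY},\qquad |\nabla Y|^2\lesssim Y/L^2,\qquad Y^ke^{-bY}\lesssim L^{3k}.\tag{23}$$

Inserting $\partial_sF_y=\varphi'\partial_sY$ into Eq. (10) gives

$$J_{\partial_sF_y}=\varphi'J_{\partial_sY}+\varphi''(\partial_sY)J_Y-\tfrac i2\varphi'''(\partial_sY)|\nabla Y|^2-i\varphi''\,\nabla Y\cdot\nabla\partial_sY.$$

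The local energy bound gives $\sum_s\|J_{\partial_sY}\|^2\lesssim L^{-4}L^3$, and Eq. (17) gives $\|J_Y\|^2\lesssim TL$. Estimating the four terms in order with Eq. (23), and using $TL\ge1$, we find

$$\sum_s\|J_{\partial_sF_y}\|^2\lesssim\frac{\alpha^2}L+\alpha^4TL^2+\alpha^6L^3+\frac{\alpha^4}{L^3}\lesssim\frac1{TL^4}.\tag{24}$$

For any $F$, the potential term of Eq. (12) is the average of

$$\sum_{i<j}(\nabla_iF-\nabla_jF)\cdot\nabla^2v(x_i-x_j)\,(\nabla_iF-\nabla_jF).\tag{25}$$

For $F_y$, each interacting pair near the support contributes $O(\alpha^2L^{-4})$, and the mean number of such pairs is $O(L^3)$. Therefore

$$\mathcal E(J_{F_y})\lesssim(TL^4)^{-1},\qquad \langle|\nabla F_y|^2\rangle\lesssim(TL^2)^{-1}.$$

Both $[J_{F_y},[H,J_{F_{y'}}]]$ and $\nabla F_y\cdot\nabla F_{y'}$ vanish when $|y-y'|$ exceeds $2L$ plus the range of $v$. For the remaining pairs $(y,y')$ we use the Schwarz inequality. With Eq. (11), this gives

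$$\mathcal E(J_F)\lesssim\frac V{TL},\qquad \kappa(J_F)\lesssim\frac{VL}T.\tag{26}$$

Since $\omega L\le\eta$, Eqs. (6), (22) and (26) give $\chi_\parallel(\mathbf p,i\omega)\gtrsim TL$. This proves Eq. (4) for $T>0$.

### B. Longitudinal susceptibility at zero temperature

Put $\ell=\ln(1/\lambda)$ and $L_j=2^j$ for $j_0\le j\le j_1$. Here $j_1$ is the largest integer with $L_{j_1}\le1/\lambda$, and $j_0$ is a constant chosen below. We take

$$F=\frac12\sum_j\int dy\,g(y)X_{jy}^2,\qquad X_{jy}=\tilde\rho[f_{jy}],\qquad f_{jy}(x)=\frac1{L_j}f_0\Big(\frac{x-y}{L_j}\Big).\tag{27}$$

*The phase–current correlation.* We first need a lower bound on

$$\gamma_{\mathbf q}=\tfrac12\operatorname{Re}\langle\{a_{\perp\mathbf q}^\dagger,\dot\rho_{\mathbf q}\}\rangle.$$

Decompose $a_{\perp\mathbf q}=\sqrt{n_0}\,\dot\rho_{\mathbf q}/e_q+d_{\mathbf q}$. The commutation relations give $\int d\sigma_{a_\perp\dot\rho}/E=\sqrt{n_0}$ and $\kappa(\dot\rho_{\mathbf q})=e_q$. Hence

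$$\kappa(d_{\mathbf q})=\chi_\perp(\mathbf q,0)-n_0/e_q.$$

Consider a fixed annulus $0<q_1\le q\le q_0$. For small $h$, assumption (C) gives $\kappa(d_{\mathbf q})\le2\delta_0/q^2$ there. Since $\dot\rho_{\mathbf q}=J_{\mathbf q}+2ha_{\perp\mathbf q}$, Eq. (15) gives $\mathcal E(\dot\rho_{\mathbf q})\lesssim q^4$. By Eq. (9), $d_{\mathbf q}$ contributes $O(\sqrt{\delta_0}\,q)$ to $\gamma_{\mathbf q}$.

Jensen's inequality for the probability measure $E\,d\sigma_{\rho\rho}/e_q$ gives

$$\langle\{\dot\rho_{\mathbf q}^\dagger,\dot\rho_{\mathbf q}\}\rangle=\int|E|\,E\,d\sigma_{\rho\rho}\ge e_q^{3/2}\kappa_*^{-1/2}.$$

We can therefore fix $\delta_0$ so small that, on the annulus,

$$\gamma_{\mathbf q}\ge\tfrac12\sqrt{n_0e_q/\kappa_*}-C\sqrt{\delta_0}\,q\gtrsim q.\tag{28}$$

The constants do not depend on $q_1$.

For all $\mathbf q$, Eq. (7) gives $|\gamma_{\mathbf q}|\lesssim(1+q)\sqrt{e_q}$. In the following sum, the region $q<q_1$ is thus negligible for $q_1\ll\lambda$, and the region $q>q_0$ is negligible for large $j_0$. Since $\int d^3q\,|\hat f_{jy}|^2q$ is independent of $j$,

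$$\Gamma_j\equiv\tfrac12\langle\{a_\perp[f_{jy}],\dot X_{jy}\}\rangle=\frac1V\sum_{\mathbf q}|\hat f_{jy}(\mathbf q)|^2\gamma_{\mathbf q}\gtrsim1.\tag{29}$$

*The numerator.* Put $w=tf_{jy}$ and $W=e^{tX_{jy}}$ in Eq. (14), and extract the coefficient of $t^2$. Dropping the indices, we obtain

$$[a_\parallel[g],J_{X^2/2}]=\tfrac i2\{a_\perp[gf],J[f]\}+\tfrac12\{a_\parallel[r_1],X\}+a_\parallel[r_2].\tag{30}$$

Here $r_1$ and $r_2$ have sizes $(L_j^{-3},L_j)$ and $(L_j^{-4},L_j)$.

The last term has average $O(1/L_j)$. So does the middle term, by Eq. (9), because $\kappa(X)\lesssim L_j$ and $\mathcal E(a_\parallel[r_1])\lesssim L_j^{-3}$.

In the first term we replace $J[f]$ by $\dot X$, with an error that vanishes with $h$. The function $[g-g(y)]f$ has size $(|\mathbf p|,L_j)$, so Eq. (7) lets us replace $g$ by $g(y)$ with an error $O(|\mathbf p|L_j)$. The average of Eq. (30) is thus

$$ig(y)\Gamma_j+O(|\mathbf p|L_j+L_j^{-1}).$$

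The errors have a bounded sum over $j$. For small $\lambda$ we conclude that

$$|\langle[a_\parallel[g],J_F]\rangle|\gtrsim\ell V.\tag{31}$$

*The denominator.* Define

$$k(x,x')=\sum_j\int dy\,g(y)f_{jy}(x)f_{jy}(x'),\qquad \xi(x)=\tilde\rho[\nabla_xk(x,\cdot)],$$

so that $\nabla_iF=\xi(x_i)$. The $j$th term of $\partial_x^\gamma\nabla_xk(x,\cdot)$ has size $(L_j^{-|\gamma|},L_j)$. After summing over $j$, its Fourier transform is bounded by $C(\lambda+q)^{-3}(1+q)^{-5}$. If $|\gamma|\ge1$, the exponent $-3$ improves to $-2$.

Write $\mathcal N(A)=\|A\|^2+\mathcal E(A)$. Equations (15) and (16) give, componentwise and for each fixed $\gamma$,

$$\mathcal N(\partial^\gamma\xi(x))\lesssim\lambda^{-2},\qquad \mathcal N(\partial^\gamma\nabla\xi(x))\lesssim\ell,\qquad \mathcal N(J_{\partial^\gamma\xi(x)})\lesssim\ell.\tag{32}$$

The two logarithms come from $\int_{q<1}d^3q\,q(\lambda+q)^{-4}$ and $\int_{q<1}d^3q\,q^3(\lambda+q)^{-6}$.

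In Eqs. (11) and (12), these fields are evaluated at particle positions and weighted by local energies. We control this with the operator inequality

$$K_Q+N_Q^2\lesssim1+H-E_0,\tag{33}$$

where $E_0$ is the ground-state energy. It is proved in Appendix B. For Hermitian $A$, it bounds $\langle A\Psi,(K_Q+N_Q^2)A\Psi\rangle$ by $C\mathcal N(A)$.

Let $A(x)$ be any of the operator families in Eq. (32). For each configuration, Sobolev's inequality in $x$ gives

$$\sup_{x\in Q}|A(x)\Psi|^2\lesssim\sum_{|\gamma|\le2}\int_Qdx\,|\partial^\gamma A(x)\Psi|^2.$$

Integrating over configurations and using Eq. (33), we get, for any two cubes $Q$ and $Q'$,

$$\int N_{Q'}^2\sup_{x\in Q}|A(x)\Psi|^2\lesssim\max_{|\gamma|\le2}\sup_x\mathcal N(\partial^\gamma A(x)).\tag{34}$$

If $A(x)$ is a density operator, we may also use $A\nabla_i\Psi=\nabla_i(A\Psi)-(\nabla_iA)\Psi$ and $\sum_i\langle|\nabla_iA|^2\rangle\le\mathcal E(A)$. The same argument then gives

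$$\int\sup_{x\in Q}|A(x)|^2\sum_{x_i\in Q}|\nabla_i\Psi|^2\lesssim\max_{|\gamma|\le2}\sup_x\mathcal N(\partial^\gamma A(x)).\tag{35}$$

Equation (34) with $A=\xi$ gives $\langle|\nabla F|^2\rangle\lesssim V/\lambda^2$. In Eq. (25), the difference $|\xi(x_i)-\xi(x_j)|$ is bounded by a constant times $\sup|\nabla\xi|$ over nearby cubes. Equation (34) with $A=\nabla\xi$ therefore bounds the potential term by $C\ell V$.

For the coordinate $s=(i,\beta)$ we have $\partial_sF=\xi_\beta(x_i)$, and the chain rule gives

$$J_{\partial_sF}\Psi=\Big[J_{\xi_\beta(x)}\Psi-i\nabla_x\xi_\beta(x)\cdot\nabla_i\Psi-\tfrac i2\Delta_x\xi_\beta(x)\,\Psi-i\zeta_\beta(x)\Psi\Big]_{x=x_i}.$$

Here $\zeta_\beta(x)=\nabla_x\cdot\nabla_{x'}\partial_{x_\beta}k(x,x')|_{x'=x}$ is a number bounded by $C\sum_jL_j^{-2}\lesssim1$.

We apply Eq. (34) to the first and third terms and Eq. (35) to the second. This gives $\sum_s\|J_{\partial_sF}\|^2\lesssim\ell V$. Equations (11) and (12) now yield

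$$\mathcal E(J_F)\lesssim\ell V,\qquad \kappa(J_F)\lesssim V/\lambda^2.\tag{36}$$

Since $\omega\le\lambda$, Eqs. (6), (31) and (36) give $\chi_\parallel(\mathbf p,i\omega)\gtrsim\ell^2/(\ell+1)$. This proves Eq. (4) for $T=0$.

### C. Nepomnyashchii–Nepomnyashchii identity

The Nambu Green's function $G(\mathbf p,z)$ is unitarily equivalent to $-2\hat\chi(\mathbf p,z)$, where

$$\hat\chi_{\nu\nu'}(\mathbf p,z)=\int\frac{d\sigma_{\nu\nu'}}{E-z}$$

and $\sigma_{\nu\nu'}$ is the spectral measure of $a_{\nu\mathbf p}$ and $a_{\nu'\mathbf p}$.

The matrix $z\hat\chi$ differs from $\int E\,d\hat\sigma/(E-z)$ by a Hermitian constant. Since $E\,d\hat\sigma\ge0$ and $|E-z|^2\le2(E^2+|z|^2)$,

$$\operatorname{Im}(z\hat\chi)\ge\frac{\operatorname{Im}z}2\int\frac{E\,d\hat\sigma}{E^2+|z|^2}=\frac{\operatorname{Im}z}2\begin{pmatrix}\chi_\parallel(\mathbf p,i|z|)&0\\0&\chi_\perp(\mathbf p,i|z|)\end{pmatrix}.\tag{37}$$

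The off-diagonal entries vanish by time reversal. In a real eigenbasis of $H$, the Hermitian matrices $a_\parallel[g]$ and $a_\perp[g]$ are respectively real and imaginary, so $\sigma_{\parallel\perp}$ is even in $E$.

Equation (6) with $B=\rho_{\mathbf p}$ gives

$$\chi_\perp(\mathbf p,i|z|)\ge\frac{n_0}{e_p+\kappa_*|z|^2}\gtrsim\lambda^{-2}\gtrsim D(\lambda).$$

Together with Eq. (4), this shows that $\operatorname{Im}(z\hat\chi)\gtrsim D(\lambda)\operatorname{Im}z$.

A matrix whose imaginary part is at least $t>0$ has an inverse of norm at most $1/t$. Hence $|G^{-1}|\lesssim|z|/[D(\lambda)\operatorname{Im}z]$. Finally,

$$\Sigma-\mu=z\sigma_3-\varepsilon_{\mathbf p}-G^{-1},$$

where $\sigma_3$ is the Pauli matrix, and $|z|+\varepsilon_{\mathbf p}\lesssim\lambda\lesssim1/D(\lambda)$. This proves Eq. (5) and completes the proof of the theorem.

In particular, $\Sigma_{12}\to0$ and $\Sigma_{11}-\Sigma_{12}\to\mu$ as $(\mathbf p,z)\to0$, with $z$ in any closed sector of the upper half-plane. The ratio $|z|/|\mathbf p|$ is arbitrary.

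## IV. Comparison with the hydrodynamic theory

In the hydrodynamic limit of Ref. [9], the longitudinal susceptibility is $-\Pi_{14}/(2n_0)$, where $\Pi_{14}$ is the bubble of two anomalous propagators. For phonons of speed $c_0$ with occupation $T/(c_0q)$, and with $q'=|\mathbf p+\mathbf q|$, it equals

$$\frac T{4n_0}\int\frac{d^3q}{(2\pi)^3}\frac1{q^2q'^2}\sum_\pm\frac{c_0^2(q\pm q')^2}{c_0^2(q\pm q')^2+\omega^2}=\frac T{8\pi n_0|\mathbf p|}\arctan\frac{c_0|\mathbf p|}\omega.\tag{38}$$

The integral is evaluated in the variables $q\pm q'$; compare Ref. [11].

Equation (38) is of order $T/(|\mathbf p|+\omega)$. At $T=0$ the same bubble is of order $\ln[1/(|\mathbf p|+\omega)]$. The theorem therefore says that the exact susceptibility is at least a constant times the singular term retained in Ref. [9]. This holds at strong coupling and at any temperature where (A) and (B) hold, even if no sharp quasiparticles exist.

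The bound also constrains the real-frequency spectrum. The product $\omega\chi_\parallel(\mathbf p,i\omega)$ is the average of $E\operatorname{Im}\chi_\parallel(\mathbf p,E+i0)$ over a Lorentzian of width $\omega$. At $T>0$ and for $|\mathbf p|\le\omega$, this average stays above a constant times $T$ as $\omega\to0$. In this averaged sense, the longitudinal spectral function has a low-energy tail at least as strong as $T/E$.

## V. Summary

We have proved the infrared divergence of the dynamical longitudinal susceptibility, the NN identity and the Hugenholtz–Pines relation for the exact Green's function of a continuum Bose gas. The self-energy approaches $\mu$ at least linearly in $|\mathbf p|+|z|$ at $T>0$, and at least as an inverse logarithm at $T=0$.

The result is conditional on the static properties (A) and (B), and at $T=0$ also on (C). The ideal gas of Eq. (1), which violates (B), shows that condensation alone does not imply the dynamical divergence. We have not obtained sharp prefactors or matching upper bounds on $\chi_\parallel$. Hard cores, pointwise bounds on the real frequency axis and the critical point itself are not covered.

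## Appendix A: Backflow operators

### 1. Derivation of Eq. (11)

Consider

$$H(t)=e^{-itF}H_0e^{itF}-2hS=H+tJ_F+\tfrac12t^2|\nabla F|^2.$$

In configuration space, both the heat kernel of $H_0$ and the kernel of $S$ are nonnegative. Expand $\operatorname{Tr}e^{-H(t)/T}$ in powers of $h$. The parameter $t$ only inserts phase factors into nonnegative integrands, so the trace is largest at $t=0$. This is Simon's diamagnetic argument [17].

The free energy is therefore minimal at $t=0$, and so is its $T\to0$ limit. Its second derivative there is $\langle|\nabla F|^2\rangle-\kappa(J_F)$, which must be nonnegative.

### 2. Derivation of Eq. (12)

Let $M=\nabla^2F$ and $F_2=|\nabla F|^2/2$, and let $|\nabla^3F|^2$ be the sum of the squares of all third derivatives. We claim the operator identity

$$[J_F,[H_0,J_F]]+i[H_0,J_{F_2}]=\nabla F\cdot(\nabla^2U)\nabla F+3\sum_sJ_{\partial_sF}^2-\tfrac12|\nabla^3F|^2.\tag{A1}$$

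We use Weyl symbols, with $P$ denoting the $3N$ momenta. The symbols are polynomials in $P$, so every Moyal expansion terminates.

The symbol of $J_F$ is $P\cdot\nabla F$, and that of $i[H_0,J_F]$ is $P\cdot MP-\nabla F\cdot\nabla U$. Their Moyal bracket is the symbol of $[J_F,[H_0,J_F]]$, namely

$$2|MP|^2-P\cdot(\nabla F\cdot\nabla M)P+\nabla U\cdot M\nabla F+\nabla F\cdot(\nabla^2U)\nabla F+\tfrac14|\nabla^3F|^2.$$

The symbol of $i[H_0,J_{F_2}]$ is

$$|MP|^2+P\cdot(\nabla F\cdot\nabla M)P-\nabla U\cdot M\nabla F.$$

The symbol of $\sum_sJ_{\partial_sF}^2$ is $|MP|^2+\frac14|\nabla^3F|^2$. These three expressions give Eq. (A1).

We now average Eq. (A1), use $\langle[H,J_{F_2}]\rangle=0$, and drop the negative last term. The terms containing $h$ combine into $-2hR_F$, which gives Eq. (12).

### 3. Derivation of Eqs. (13) and (14)

Adding a particle at $x$ multiplies $W$ by $e^{w(x)}$. With the one-particle operator $\jmath=-i(\nabla e^w\cdot\nabla+\frac12\Delta e^w)$, we therefore have

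$$\begin{aligned}\psi W&=e^wW\psi,&\psi J_W&=e^wJ_W\psi+W\,\jmath\psi,\\ W\psi^\dagger&=e^w\psi^\dagger W,\qquad&J_W\psi^\dagger&=e^w\psi^\dagger J_W-(\jmath\psi^\dagger)W.\end{aligned}\tag{A2}$$

Multiply by $1-\tau$ and use $(1-\tau)e^w=1+\tau$. The left column becomes $[\psi,W]=\tau\{\psi,W\}$ and $[\psi^\dagger,W]=-\tau\{\psi^\dagger,W\}$, which is Eq. (13). The right column becomes

$$[\psi,J_W]=\tau\{\psi,J_W\}+(1-\tau)W\jmath\psi,$$

$$[\psi^\dagger,J_W]=-\tau\{\psi^\dagger,J_W\}+(1-\tau)(\jmath\psi^\dagger)W.$$

Integrating against $g/2$ and moving $\jmath$ onto the test function gives Eq. (14).

## Appendix B: Local energy bound

Equation (33) is a local energy bound in the spirit of Glimm and Jaffe [22]. We prove it by the standard method of localization in Fock space [23].

Let $u(x)=\frac12e^{-\operatorname{dist}(x,Q)}$ and $\theta=\sqrt{1-u^2}$. Then $\int u^2\lesssim1$, $|\nabla\theta|\lesssim u^2$ and $1-\theta\le u^2$.

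Given a normalized vector $\Phi$, apply the one-particle isometry $\phi\mapsto\theta\phi\oplus u\phi$ to every particle and trace out the second component. In the resulting state, normal-ordered averages are those of $\Phi$ with $\psi$ replaced by $\theta\psi$. The energy of this state is at least $E_0$. Hence, with all averages taken in $\Phi$,

$$\begin{aligned}\langle H\rangle-E_0\ge{}&\tfrac12\int\big\langle\nabla\psi^\dagger\!\cdot\!\nabla\psi-\nabla(\theta\psi^\dagger)\!\cdot\!\nabla(\theta\psi)\big\rangle\\&+\tfrac12\iint v(x-x')\,[1-\theta(x)^2\theta(x')^2]\,\rho_2(x,x')\\&-\mu\int u^2\langle\psi^\dagger\psi\rangle-2h\int(1-\theta)\operatorname{Re}\langle\psi\rangle,\end{aligned}$$

where $\rho_2$ is the pair density.

The first line is at least $\int u^2\langle\frac14\nabla\psi^\dagger\cdot\nabla\psi-C\psi^\dagger\psi\rangle$. The last line is at least $-C\int u^2(1+\langle\psi^\dagger\psi\rangle)$.

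In the second line, $1-\theta(x)^2\theta(x')^2\ge u(x)^2$. Since $v\ge0$ and $v$ is bounded below near the origin, this line is at least $\sum_{Q'}u_{Q'}^2\langle cN_{Q'}^2-CN_{Q'}\rangle$. Here $u_{Q'}$ is the minimum of $u$ on $Q'$, which is comparable to its maximum.

The terms linear in $N_{Q'}$ are absorbed by the quadratic ones. We are left with

$$\langle H\rangle-E_0\ge c\sum_{Q'}u_{Q'}^2\langle K_{Q'}+N_{Q'}^2\rangle-C.$$

Keeping only $Q'=Q$ gives Eq. (33).

## Appendix C: Terms proportional to the symmetry-breaking field

Here "bounded" means bounded uniformly in $V$ and $h\le1$ at fixed $T$ and $\lambda$. We write $\psi^\#$ for $\psi$ or $\psi^\dagger$. In a commutator with a localized operator, $S$ may be replaced by $a_\parallel[u]$ with $u$ compactly supported. We also use $|\langle[A,B]\rangle|\le2\|A\|\|B\|$ for operators that are Hermitian up to a phase.

### 1. Nonzero temperature

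By Eq. (A2), $[S,W_y]$ and its adjoint are sums of smeared fields multiplied by $W_y$ or its conjugate, so their norms are bounded. This justifies the replacements of $J_{W_y}$ by $\dot W_y$ and of $\mathcal E(W_y)$ by $\langle|\nabla W_y|^2\rangle$ in Sec. III A.

By Eq. (23), the operators $J_{F_y}$, $J_{|\nabla F_y|^2}$ and $(1+Y)^{1/2}J_{W_y}$ are combinations of $1$, $J[f_y]$ and $J[|\nabla f_y|^2]$ with bounded coefficient functions on the left. Their norms are bounded by Eq. (17).

By Eq. (A2), $[S,J_{W_y}]$ consists of smeared fields multiplied by $W_y$, and of terms $\psi^\#[u]J_{W_y}$ with $|u|\lesssim f_y$. For such $u$, the Schwarz inequality bounds $\psi^\#[u]^\dagger\psi^\#[u]$ by a bounded multiple of $1+Y$. Thus $\|[S,J_{F_y}]\|$ is bounded.

It follows that $R_{F_y}$ is bounded, and $hR_{F_y}\to0$.

### 2. Zero temperature

The quantity $R_F$ is quadratic in $F$. Only pairs $X=X_{jy}$ and $X'=X_{j'y'}$ with intersecting supports contribute. Let $N'$ be one plus the number of particles in the union of these supports.

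Let $B$ be the identity, or a smooth density or current localized in this region. By Eqs. (15), (16) and (33), $\|N'B\|$ is bounded. Hence the following are bounded:

- The norm of $J_{X^2/2}=XJ[f]-\frac i2\rho[|\nabla f|^2]$.
- The norm of $[S,J_{X'^2/2}]$. By Eq. (30) with $g=1$, this operator is a sum of terms $\psi^\#[u]B$.
- The average of $[S,J_{XX'\rho[\nabla f\cdot\nabla f']}]$. The current here is a sum of products of at most two densities and one current, and the commutator replaces one factor by a field. Moving the field to the left gives terms $\psi^\#[u]B'B$, where $B'$ is a density or the identity. Each average is controlled by $\|\psi^\#[u]^\dagger\|\,\|N'B\|$.

There are finitely many pairs $(j,j')$, and the contributing pairs $(y,y')$ have measure $O(V/\lambda^3)$. Thus $R_F/V$ is bounded, and $hR_F/V\to0$.

## References

[1] A. A. Nepomnyashchii and Yu. A. Nepomnyashchii, JETP Lett. **21**, 1 (1975); Sov. Phys. JETP **48**, 493 (1978).

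[2] N. M. Hugenholtz and D. Pines, Phys. Rev. **116**, 489 (1959).

[3] J. Gavoret and P. Nozières, Ann. Phys. (N.Y.) **28**, 349 (1964).

[4] A. Z. Patashinskii and V. L. Pokrovskii, Sov. Phys. JETP **37**, 733 (1973).

[5] V. N. Popov and A. V. Seredniakov, Sov. Phys. JETP **50**, 193 (1979).

[6] S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. B **46**, 6374 (1992).

[7] F. Pistolesi, C. Castellani, C. Di Castro, and G. C. Strinati, Phys. Rev. B **69**, 024513 (2004); N. Dupuis, Phys. Rev. E **83**, 031120 (2011).

[8] G. Benfatto, in *Constructive Physics* (Springer, 1995); S. Cenatiempo and A. Giuliani, J. Stat. Phys. **157**, 755 (2014).

[9] S. Watabe and Y. Ohashi, arXiv:1403.0005.

[10] S. Watabe, arXiv:1903.03284; arXiv:2003.10813.

[11] S. Bharadwaj, D. Belitz, and T. R. Kirkpatrick, arXiv:1607.06790.

[12] J. L. Lebowitz and O. Penrose, Phys. Rev. Lett. **35**, 549 (1975); F. Dunlop and C. M. Newman, Commun. Math. Phys. **44**, 223 (1975).

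[13] N. N. Bogoliubov, Phys. Abh. Sowjetunion **6**, 1 (1962); H. Wagner, Z. Phys. **195**, 273 (1966).

[14] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991); S. Stringari, arXiv:cond-mat/9311024.

[15] R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956).

[16] R. D. Puff, Phys. Rev. **137**, A406 (1965). For the third moment as a second variation of the energy, see O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979).

[17] B. Simon, Phys. Rev. Lett. **36**, 1083 (1976).

[18] B. D. Josephson, Phys. Lett. **21**, 608 (1966).

[19] OpenAI, *A density-uniform condensate bound for dilute Bose gases*, preprint (2026), github.com/openai/math.

[20] A. B. Harris, J. Math. Phys. **8**, 1044 (1967).

[21] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[22] J. Glimm and A. Jaffe, J. Math. Phys. **13**, 1568 (1972).

[23] M. Lewin, J. Funct. Anal. **260**, 3535 (2011), and references therein.
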